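\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bT}{\mathbb{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Reg}{\textup{(Reg)}}
\newcommand{\Erg}{\textup{(Erg$_0$)}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
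\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of uniform in time weak propagation of chaos]{A short proof of uniform in time weak propagation of chaos on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Delarue and Tse on mean field diffusions on the torus: if the limiting Fokker--Planck equation has a linearly stable equilibrium that attracts all solutions uniformly, then the weak error of the $N$-particle system is of order $1/N$, uniformly in time. The proof combines a change of measure on a short time interval with a contraction in total variation. It uses no master equation, no Schauder estimate and no mollification. Since it needs no regularity in the spatial variables, it also removes the loss $N^{\delta}$ in the original statement for merely bounded drifts. Near an equilibrium that is only locally attracting, it gives the same rate up to times exponential in $N$, rather than polynomial.
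\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the following system of $N$ diffusions on the torus $\bT^d=\bR^d/\mathbb Z^d$:
\begin{equation}\label{eq:particles}
\ud Y^i_t=b(Y^i_t,\mu^N_t)\,\ud t+\ud W^i_t,\quad 1\le i\le N,\qquad \mu^N_t:=\frac1N\sum_{i=1}^N\delta_{Y^i_t}.
\end{equation}
Here $b:\bT^d\times\cP\to\bR^d$ is bounded, $\cP$ is the set of probability measures on $\bT^d$, and the $W^i$ are independent Brownian motions, independent of the initial positions. For large $N$, the system is described by the McKean--Vlasov equation
\begin{equation}\label{eq:MV}
\ud X_t=b\bigl(X_t,\cL(X_t)\bigr)\,\ud t+\ud W_t .
\end{equation}
We write $S_t\mu$ for the law $\cL(X_t)$ when $\cL(X_0)=\mu$. The curve $m_t=S_t\mu$ solves the Fokker--Planck equation $\partial_tm_t=\frac12\Delta m_t-\dv(b(\cdot,m_t)m_t)$. For independent initial positions with law $\mu$ and a functional $\Phi:\cP\to\bR$, we want to bound the weak error
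\begin{equation}\label{eq:weak}
\bigl|\bE\,\Phi(\mu^N_t)-\Phi(S_t\mu)\bigr|
\end{equation}
independently of $t$.

\subsection{State of the art}
We refer to \cite{Sz} for the classical theory and recall only the works related to the present argument.

\step{Finite time.}
The usual way to the rate $1/N$ in \eqref{eq:weak} is to differentiate $\Phi\circ S_t$ twice in the measure, then in space, and to expand it along $\mu^N_t$; see \cite{MMW,CST}, and \cite{CF} for H\"older coefficients. Arnese and Lacker \cite{AL} have recently used this calculus to obtain sharp entropy bounds for smooth drifts. Another line of work compares \eqref{eq:particles} with independent particles by Girsanov's theorem \cite{La,Ja,DH}. It accepts rough drifts, and yields total variation bounds and concentration at the scale $N^{-1/2}$.

\step{Long time.}
When the limiting semigroup is stable, local errors can be summed over an infinite horizon. This principle underlies \cite{DR,MM,AD}, and it is formulated abstractly in \cite{SS}. Delarue and Tse \cite[Theorem 3.1]{DT} proved that it suffices to have a uniformly attracting equilibrium $\nu_\infty$ and exponential decay for the equation linearised at $\nu_\infty$. They assume that $b$ and $\Phi$ have two bounded linear functional derivatives, those of $\Phi$ being H\"older in space. They bound \eqref{eq:weak}, uniformly in time, by $CN^{-1}$ if $b$ and its derivatives are H\"older in space, and by $C_\delta N^{-1+\delta}$, for every $\delta>0$, if not. When $\nu_\infty$ is only locally attracting, they obtain these bounds for $t\le N^p$.

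For smooth interactions, finer uniform expansions are given in \cite{BD}. Exponentially long metastability is proved by Monmarch\'e \cite{Mo} for a class of gradient systems. Chan-Ashing and Cormier \cite{CC} prove exponentially long confinement near a linearly stable equilibrium for smooth pairwise interactions on $\bR^d$. We know of no other proof of the theorem of \cite{DT} in its full generality.

\subsection{Contribution of this paper}
Theorem \ref{thm:main} below contains both the global and the metastable assertions of \cite[Theorem 3.1]{DT}; see Remark \ref{rem:compare}. It gives the rate $1/N$ without any H\"older assumption, and it extends the metastable bound to times $e^{cN}$. We use no result from \cite{DT}. The separate theorem of that paper on the Kuramoto model is not discussed here.

\step{Strategy of proof.}
The proof in \cite{DT} estimates the mixed spatial derivative of $\delta^2(\Phi\circ S_t)/\delta m^2$. This requires a family of tangent equations in dual H\"older spaces, a regularisation of $b$ and $\Phi$, the stability of the ergodic assumption under regularisation, and a bound on the densities of the particle system. Metastability requires a further induction on moments. We replace all of this by three observations.

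First, only two features of a functional $F$ matter: its Lipschitz constant in total variation, and the size of the gap $\bE F(\rho)-F(\bE\rho)$ in Jensen's inequality. Both pass through $S_t$ by Gronwall's lemma, so the flow is never differentiated.

Second, on a short interval the particle system has a density with respect to independent particles that is bounded in $L^2$, uniformly in $N$. Under the product law, $F(\mu^N_t)$ is a sum of one-particle terms plus a remainder of size $1/N$ in $L^2$. The Cauchy--Schwarz inequality handles the remainder. It\^o's formula turns the one-particle terms into functions of the same kind as $F(\mu^N_t)$, which closes the estimate.

Third, $S_T$ is a strict contraction in total variation for large $T$. The worst weak error $e(t)$ over a suitable unit ball of functionals then satisfies $e(t+T)\le\frac12e(t)+C/N$.

Several ingredients are borrowed. The short time control of the Girsanov density follows Jabir \cite{Ja} and Della Maestra and Hoffmann \cite{DH}, after Lacker \cite{La}. The interpolation in Lemma \ref{lem:indep} is that of \cite{JT,FJ}. Lemma \ref{lem:hoeffding} is the second order Efron--Stein inequality \cite{ES,Ho,BGS}; see \cite{Ma} for functions with small mixed differences. The iteration in time is the principle recalled above, and the localisation in Subsection \ref{sub:meta} is in the spirit of the modified dynamics of \cite{Mo}. What we have not found elsewhere is the use of the Jensen gap in place of second derivatives of the flow, and the closed inequality \eqref{eq:closed}.

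\subsection{Organisation and notations}
Section \ref{se:2} contains the standing assumption and four elementary lemmas. The theorem is stated and proved in Section \ref{se:3}.

\step{Notations.}
The space $\cP$ carries the weak topology, for which it is compact, and its Borel $\sigma$-field. For a signed or vector measure $q$, we write $\|q\|=\sup_{|f|\le1}\langle f,q\rangle$ for the total variation norm; thus $\cP$ has diameter $2$. On $\bR^k$, $\|\cdot\|=|\cdot|$ is the Euclidean norm. Measurability and expectations of measure-valued maps are understood setwise. For $y\in(\bT^d)^N$, we put $\mu_y=N^{-1}\sum_i\delta_{y_i}$. The positive constants $C$ and $c$ may change from line to line. They never depend on $N$, on the initial law or on the test functional.

\section{Tools for the proof}\label{se:2}

\subsection{Standing assumption and mild formulation}
A Borel function $F:\cP\to\bR^k$ has \emph{two bounded linear derivatives} if there are bounded Borel functions $\frac{\delta F}{\delta m}(\mu,y)$ and $\frac{\delta^2F}{\delta m^2}(\mu,y,z)$ such that, for all $\mu,\mu'\in\cP$ and $q=\mu'-\mu$,
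\begin{equation}\label{eq:derivative}
F(\mu')-F(\mu)=\int_0^1\frac{\delta F}{\delta m}(\mu+\sigma q)(q)\,\ud\sigma,
\qquad \frac{\delta F}{\delta m}(\mu)(q):=\int\frac{\delta F}{\delta m}(\mu,y)\,q(\ud y),
\end{equation}
and the same identity relates $\frac{\delta F}{\delta m}(\cdot,y)$ to $\frac{\delta^2F}{\delta m^2}(\cdot,y,\cdot)$ for every $y$. Throughout the paper we assume:

\begin{description}
\item[\Reg] The drift $b$ is bounded and Borel. The function $b(x,\cdot)$ has two linear derivatives, which are bounded Borel functions of all their arguments, including $x$.
\end{description}

We take for granted two standard well-posedness results. An SDE with bounded Borel drift and additive Brownian noise has a weak solution, which is unique in law and Markov \cite{SV}. When $b$ is bounded and Lipschitz in the measure for $\|\cdot\|$, uniformly in $x$, equation \eqref{eq:MV} has a weak solution, unique in law, for every initial law \cite{La}. In particular, $(S_t)_{t\ge0}$ is a semigroup.

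Let $H_t=e^{t\Delta/2}$ be the heat semigroup. It satisfies $|\nabla H_tf|\le t^{-1/2}\|f\|_\infty$. If $\ud Y_t=v_t\,\ud t+\ud W_t$ with $v$ bounded and progressively measurable, then
\begin{equation}\label{eq:ito}
\bE f(Y_t)=\bE H_tf(Y_0)+\int_0^t\bE\bigl[\nabla H_{t-s}f(Y_s)\cdot v_s\bigr]\,\ud s
\end{equation}
for every bounded Borel $f$. This is It\^o's formula when $f$ is smooth, and it extends by a monotone class argument. For a vector measure $w$, define $K_tw$ by $\langle f,K_tw\rangle=\langle\nabla H_tf,w\rangle$, so that $\|K_tw\|\le t^{-1/2}\|w\|$. Applied to \eqref{eq:MV}, formula \eqref{eq:ito} reads
\begin{equation}\label{eq:mild}
S_t\mu=H_t\mu+\int_0^tK_{t-s}B(S_s\mu)\,\ud s,\qquad B(\mu):=b(\cdot,\mu)\,\mu .
\end{equation}

We use Gronwall's lemma in the following form. If $u\ge0$ is bounded and measurable, and $u(t)\le a+\kappa\int_0^t(t-s)^{-1/2}u(s)\,\ud s$ on $(0,T]$, then $u\le C_{\kappa,T}\,a$ on $(0,T]$. To see this, multiply by $e^{-4\pi\kappa^2t}$ and take the supremum in $t$.

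\subsection{Two seminorms}
For a random element $\rho$ of $\cP$, let $\diam\rho=\sup_{\omega,\omega'}\|\rho(\omega)-\rho(\omega')\|$. Note that $\|\rho-\bE\rho\|\le\diam\rho$. Let $F$ be a bounded Borel map on $\cP$ whose values are vectors or measures. We denote by $[F]_1$ and $[F]_2$ the smallest constants such that
\begin{equation}\label{eq:seminorms}
\|F(\mu)-F(\mu')\|\le[F]_1\|\mu-\mu'\|,\qquad
\|\bE F(\rho)-F(\bE\rho)\|\le[F]_2\,(\diam\rho)^2
\end{equation}
for all $\mu,\mu'\in\cP$ and all random elements $\rho$ of $\cP$. We put $\tn F=[F]_1+[F]_2$.

\begin{lemma}\label{lem:calculus}
\textup{(i)} If $F$ has two bounded linear derivatives, then $[F]_1\le\|\frac{\delta F}{\delta m}\|_\infty$ and $[F]_2\le\|\frac{\delta^2F}{\delta m^2}\|_\infty$.

\textup{(ii)} If $\Sigma:\cP\to\cP$ is Borel, then
\[
[F\circ\Sigma]_1\le[F]_1[\Sigma]_1,\qquad [F\circ\Sigma]_2\le[F]_1[\Sigma]_2+[F]_2[\Sigma]_1^2 .
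\]

\textup{(iii)} Let $f:\bT^d\times\cP\to\bR^k$ be Borel, with $|f|\le\kappa$ and $\tn{f(x,\cdot)}\le\kappa$ for all $x$. Then both seminorms of $\mu\mapsto f(\cdot,\mu)\mu$ are at most $2\kappa$. In particular, $\tn B<\infty$.
\end{lemma}

\begin{proof}
Put $m=\bE\rho$.

(i) The first bound follows from \eqref{eq:derivative}. Using both derivatives, we get
\[
\Bigl|F(\rho)-F(m)-\frac{\delta F}{\delta m}(m)(\rho-m)\Bigr|\le\Bigl\|\frac{\delta^2F}{\delta m^2}\Bigr\|_\infty\|\rho-m\|^2,
\]
and the linear term has mean zero.

(ii) The first bound is clear. For the second, note that $\diam\Sigma(\rho)\le[\Sigma]_1\diam\rho$, and that
\begin{equation}\label{eq:chain}
\|\bE F(\Sigma(\rho))-F(\Sigma(m))\|\le[F]_2\bigl(\diam\Sigma(\rho)\bigr)^2+[F]_1\|\bE\Sigma(\rho)-\Sigma(m)\|,
\end{equation}
as one sees by inserting $F(\bE\Sigma(\rho))$.

(iii) Write $f_\mu=f(\cdot,\mu)$. The two bounds follow from the identities
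\begin{align*}
f_{\mu'}\mu'-f_\mu\mu&=f_{\mu'}(\mu'-\mu)+(f_{\mu'}-f_\mu)\mu,\\
\bE[f_\rho\rho]-f_mm&=\bE\bigl[(f_\rho-f_m)(\rho-m)\bigr]+(\bE f_\rho-f_m)\,m .\qedhere
\end{align*}
\end{proof}

\subsection{Functions of independent variables}
In this subsection, $\xi=(\xi_1,\dots,\xi_N)$ has independent coordinates in $\bT^d$. Their laws may differ.

\begin{lemma}\label{lem:indep}
There is a universal $c_0>0$ such that, with $m=\bE\mu_\xi$, every $F:\cP\to\bR$ with $\tn F\le1$ satisfies
\[
|\bE F(\mu_\xi)-F(m)|\le\frac4N,\qquad \bE\exp\bigl(c_0N|F(\mu_\xi)-F(m)|^2\bigr)\le2 .
\]
\end{lemma}

\begin{proof}
Let $\rho_k=N^{-1}\bigl(\sum_{i\le k}\delta_{\xi_i}+\sum_{i>k}\cL(\xi_i)\bigr)$, so that $\rho_0=m$ and $\rho_N=\mu_\xi$. Given $\xi_1,\dots,\xi_{k-1}$, the measure $\rho_k$ has mean $\rho_{k-1}$ and diameter at most $2/N$. Hence $|\bE F(\rho_k)-\bE F(\rho_{k-1})|\le4/N^2$. Summing over $k$ gives the first bound.

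McDiarmid's inequality \cite{McD} states that a function of $N$ independent variables, which changes by at most $a$ when one variable changes, deviates from its mean by $r$ or more with probability at most $2\exp(-2r^2/(Na^2))$. Here $a=2/N$, so
\[
\bP\bigl(\sqrt N\,|F(\mu_\xi)-F(m)|\ge4+r\bigr)\le2e^{-r^2/2},\qquad r\ge0.
\]
Integrating this tail gives the second bound.
\end{proof}

We also need functions of the configuration that are not symmetric. For $G:(\bT^d)^N\to\bR$, let $D_jG(y)=G(y)-G(y')$, where $y'$ is obtained from $y$ by replacing $y_j$ with an arbitrary point $z_j$. Let $\cG_N$ be the class of Borel functions $G$ such that, for all $y$ and all replacement points,
\[
|D_jG|\le\frac1N\quad\text{for all }j,\qquad |D_jD_kG|\le\frac1{N^2}\quad\text{for all }j\ne k .
\]

\begin{lemma}\label{lem:class}
Let $f_1,\dots,f_N:\bT^d\times\cP\to[-1,1]$ be Borel, with $\tn{f_i(x,\cdot)}\le1$ for all $i$ and $x$. Put $G(y)=N^{-1}\sum_if_i(y_i,\mu_y)$. Then $G/72\in\cG_N$.
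\end{lemma}

\begin{proof}
Let $T_i(y)=f_i(y_i,\mu_y)$. We have $|D_iT_i|\le2$ and $|D_jT_i|\le2/N$ for $j\ne i$. Therefore $|D_jG|\le4/N$, and $|D_jD_kT_i|\le4/N$ when $j\neq k$ and $i\in\{j,k\}$.

If $i,j,k$ are distinct, then $D_jD_kT_i$ is the alternating sum of $f_i(y_i,\cdot)$ over the vertices of a parallelogram in $\cP$. Its two diagonals have the same midpoint and length at most $4/N$. Apply \eqref{eq:seminorms} with $\rho$ uniform on the endpoints of each diagonal. This gives $|D_jD_kT_i|\le64/N^2$. Averaging over $i$, we obtain $|D_jD_kG|\le72/N^2$.
\end{proof}

\begin{lemma}\label{lem:hoeffding}
Every $G\in\cG_N$ can be written as
\[
G(y)=\bE G(\xi)+\sum_{i=1}^Ng_i(y_i)+R(y),\qquad y\in(\bT^d)^N,
\]
with $\|g_i\|_\infty\le1/N$, $\bE R(\xi)=0$ and $\bE R(\xi)^2\le1/(2N^2)$.
\end{lemma}

\begin{proof}
Let $E_i$ integrate the $i$th variable against $\cL(\xi_i)$. The $E_i$ are commuting orthogonal projections in $L^2(\cL(\xi))$. Hence $G=\sum_{I\subset\{1,\dots,N\}}G_I$, where the functions
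\[
G_I=\prod_{i\in I}(\Id-E_i)\prod_{i\notin I}E_i\,G
\]
are orthogonal; this is Hoeffding's decomposition. Take $g_i=G_{\{i\}}$ and $R=\sum_{|I|\ge2}G_I$. The function $g_i$ is an average of differences $D_iG$. Likewise, $\sum_{I\ni j,k}G_I=(\Id-E_j)(\Id-E_k)G$ is an average of differences $D_jD_kG$. Thus $\|g_i\|_\infty\le1/N$, and
\[
\bE R(\xi)^2\le\sum_{j<k}\sum_{I\ni j,k}\bE G_I(\xi)^2\le\binom N2\frac1{N^4}.\qedhere
\]
\end{proof}

\section{Weak propagation of chaos, uniformly in time}\label{se:3}

Let $\nu_\infty$ be an invariant measure, that is, $S_t\nu_\infty=\nu_\infty$ for all $t$. The linearisation of $B$ at $\nu_\infty$ is the bounded operator
\[
Aq=b(\cdot,\nu_\infty)\,q+\frac{\delta b}{\delta m}(\cdot,\nu_\infty)(q)\,\nu_\infty .
\]
For a finite signed measure $q_0$, Picard iteration gives a unique locally bounded solution of
\begin{equation}\label{eq:linear}
q_t=H_tq_0+\int_0^tK_{t-s}Aq_s\,\ud s .
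\end{equation}
It solves the linearised equation $\partial_tq_t=\frac12\Delta q_t-\dv(Aq_t)$ in the sense of distributions. Our stability assumption is the following.

\begin{description}
\item[\Erg] There are $C,\lambda>0$ such that $\|q_t\|\le Ce^{-\lambda t}\|q_0\|$ for all $t\ge0$ and all $q_0$ with $q_0(\bT^d)=0$.
\end{description}

We say that a set $\cU\subset\cP$ is \emph{uniformly attracted} if $\sup_{\mu\in\cU}\|S_t\mu-\nu_\infty\|\to0$ as $t\to\infty$. From now on, the initial positions in \eqref{eq:particles} are independent, and
\[
m_0:=\bE\mu^N_0,\qquad m_t:=S_tm_0 .
\]
If they are identically distributed, then $m_0$ is their common law.

\begin{theorem}\label{thm:main}
Assume \Reg, and let $\nu_\infty$ be an invariant measure satisfying \Erg. Let $\Phi:\cP\to\bR$ satisfy $\tn\Phi<\infty$, which is the case if $\Phi$ has two bounded linear derivatives.

\textup{(i)} If $\cP$ is uniformly attracted, there is a constant $C$ such that, for all $N\ge1$ and all $m_0\in\cP$,
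\[
\sup_{t\ge0}\bigl|\bE\Phi(\mu^N_t)-\Phi(m_t)\bigr|\le\frac{C\tn\Phi}N .
\]

\textup{(ii)} In any case, some weak neighbourhood of $\nu_\infty$ is uniformly attracted. For every uniformly attracted set $\cU$, there are $C,c>0$ such that, for all $N\ge1$, all $m_0\in\cU$ and all $t\ge0$,
\[
\bigl|\bE\Phi(\mu^N_t)-\Phi(m_t)\bigr|\le C\tn\Phi\Bigl(\frac1N+te^{-cN}\Bigr).
\]
\end{theorem}

\begin{remark}\label{rem:compare}
Let us check that this contains \cite[Theorem 3.1]{DT}. The regularity assumptions made there imply \Reg\ and the existence of two bounded linear derivatives of $\Phi$, whatever the H\"older exponents. Condition \Erg\ is the case $k=\alpha=0$, with no source term, of their condition (Erg) at $\nu_\infty$.

For the global assertion, they assume that for each $\delta>0$ there is $t$ with $\|S_t\mu-\nu_\infty\|<\delta$ for all $\mu$. By the semigroup property, the same inequality holds at all later times, so $\cP$ is uniformly attracted. Since $S_s$ is continuous (Proposition \ref{prop:flow}, which involves only \Reg), $S_s\nu_\infty=\lim_{t\to\infty}S_{s+t}\mu=\nu_\infty$. Thus (i) applies.

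Their metastable assertion is local. The statement leaves the initial law implicit, but the proof \cite[Subsection 3.5]{DT} takes $\nu_\infty$ invariant and $m_0$ in a small ball around $\nu_\infty$ in $H^{-s}$, with $s>d/2$. These balls form a base of weak neighbourhoods of $\nu_\infty$. Thus (ii) applies, and $te^{-cN}\le C_p/N$ for $t\le N^p$.
\end{remark}

Subsections \ref{sub:flow} and \ref{sub:finite} concern bounded time intervals and use only \Reg. Part (i) is proved in Subsection \ref{sub:long}, and part (ii) in Subsection \ref{sub:meta}.

\subsection{Regularity of the nonlinear semigroup}\label{sub:flow}

\begin{proposition}\label{prop:flow}
For $t>0$, the map $S_t$ is continuous from the weak topology to the total variation norm. Moreover, $\sup_{t\le T}\tn{S_t}<\infty$ for every $T$.
\end{proposition}

\begin{proof}
By \eqref{eq:mild},
\[
\|S_t\mu-S_t\mu'\|\le\|H_t(\mu-\mu')\|+[B]_1\int_0^t\frac{\|S_s\mu-S_s\mu'\|}{\sqrt{t-s}}\,\ud s .
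\]
Since $\|H_t(\mu-\mu')\|\le\|\mu-\mu'\|$, Gronwall's lemma bounds $[S_t]_1$ on $[0,T]$.

If $\mu_n\to\mu$ weakly, then $\|H_t(\mu_n-\mu)\|\to0$ for $t>0$, because the heat kernel is continuous. By Fatou's lemma, $u(t)=\limsup_n\|S_t\mu_n-S_t\mu\|$ satisfies Gronwall's inequality with $a=0$, so it vanishes for $t>0$. This proves the continuity. As $S_t\mu$ is also weakly continuous in $t$, it is jointly Borel in $(t,\mu)$.

Finally, let $\rho$ be a random element of $\cP$, and put $u(t)=\|\bE S_t\rho-S_t\bE\rho\|$. Average \eqref{eq:mild} over $\mu=\rho$ and subtract \eqref{eq:mild} at $\mu=\bE\rho$. The terms containing $H_t$ cancel. By \eqref{eq:chain} with $F=B$ and $\Sigma=S_s$,
\[
u(t)\le\int_0^t\frac{[B]_2[S_s]_1^2(\diam\rho)^2+[B]_1u(s)}{\sqrt{t-s}}\,\ud s .
\]
Gronwall's lemma gives $u(t)\le C_T(\diam\rho)^2$ on $[0,T]$.
\end{proof}

\subsection{The weak error on a bounded interval}\label{sub:finite}

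\begin{proposition}\label{prop:finite}
For every $T>0$, there are $C,c>0$ such that, for all $t\le T$, all $r\ge0$ and all $F:\cP\to\bR$ with $\tn F\le1$,
\begin{equation}\label{eq:finite}
\bigl|\bE F(\mu^N_t)-F(m_t)\bigr|\le\frac CN,\qquad
\bP\bigl(|F(\mu^N_t)-F(m_t)|\ge r\bigr)\le Ce^{-cNr^2}.
\end{equation}
\end{proposition}

Deterministic initial positions are independent. By the Markov property, the same two bounds therefore hold for $F(\mu^N_{s+t})-F(S_t\mu^N_s)$, conditionally on the configuration at any time $s$.

\begin{proof}
We first work on an interval $[0,h]$, where $h$ will depend only on $b$ and $d$. In the first two steps, the constants do not depend on $h$.

\step{First Step: change of measure.}
Under a probability $\bQ$, let $Y^1,\dots,Y^N$ be independent solutions of
\[
\ud Y^i_t=b(Y^i_t,m_t)\,\ud t+\ud W^i_t
\]
with the prescribed initial laws, and let $\mu^N_t$ be their empirical measure. The law of a solution of this SDE depends linearly on its initial law, and the solution started from $m_0$ has marginals $m_t$. Hence $\bE_\bQ\mu^N_t=m_t$. Put
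\[
\beta^i_t=b(Y^i_t,\mu^N_t)-b(Y^i_t,m_t).
\]
Conditionally on $Y^i_t=x$, the positions at time $t$ are still independent, and the mean of $\mu^N_t$ is within $2/N$ of $m_t$. Applying Lemma \ref{lem:indep} to the coordinates of $b(x,\cdot)$, we find $C,c_1>0$ such that
\begin{equation}\label{eq:beta}
\bigl|\bE_\bQ[\beta^i_t\mid Y^i_t]\bigr|\le\frac CN,\qquad \bE_\bQ\exp\bigl(c_1N|\beta^i_t|^2\bigr)\le2 .
\end{equation}

Let $M=\sum_i\int_0^h\beta^i_t\cdot\ud W^i_t$ and $\Lambda=\sum_i\int_0^h|\beta^i_t|^2\,\ud t$, and define $\ud\bP=Z\,\ud\bQ$ with $Z=e^{M-\Lambda/2}$. By Girsanov's theorem, $Y=(Y^1,\dots,Y^N)$ solves \eqref{eq:particles} on $[0,h]$ under $\bP$, with the same initial law.

Assume that $6h\le c_1$. Since $\Lambda$ is the average of $hN|\beta^i_t|^2$ over $i$ and $t$, Jensen's inequality and \eqref{eq:beta} give $\bE_\bQ e^{6\Lambda}\le2$. Since $\bE_\bQ e^{4M-8\Lambda}=1$, the Cauchy--Schwarz inequality yields
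\[
\bE_\bQ Z^2=\bE_\bQ\bigl[e^{2M-4\Lambda}e^{3\Lambda}\bigr]\le\bigl(\bE_\bQ e^{6\Lambda}\bigr)^{1/2}\le2 .
\]
Consequently, every random variable $\zeta$ satisfies
\begin{equation}\label{eq:transfer}
\bE_\bP|\zeta|\le\bigl(2\,\bE_\bQ\zeta^2\bigr)^{1/2}.
\end{equation}
Take $\zeta=\exp\bigl(\frac12c_0N|F(\mu^N_t)-F(m_t)|^2\bigr)$. By Lemma \ref{lem:indep}, $\bE_\bP\zeta\le2$. This proves the second bound in \eqref{eq:finite} for $t\le h$.

\step{Second Step: a closed inequality.}
Let
\[
\varepsilon=\sup_{t\le h}\ \sup_{G\in\cG_N}\bigl|(\bE_\bP-\bE_\bQ)G(Y_t)\bigr| .
\]
This is finite, because a function in $\cG_N$ has oscillation at most $1$. Fix $t\le h$ and $G\in\cG_N$, and decompose $G$ by Lemma \ref{lem:hoeffding}, with $\xi=Y_t$ under $\bQ$. The remainder satisfies $\bE_\bQ R(Y_t)=0$ and, by \eqref{eq:transfer}, $|\bE_\bP R(Y_t)|\le1/N$.

For the one-particle terms, put
\[
G_s(y)=\sum_{i=1}^N\nabla H_{t-s}g_i(y_i)\cdot b(y_i,\mu_y),\qquad s<t .
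\]
Write \eqref{eq:ito} for $g_i(Y^i_t)$ under $\bP$ and under $\bQ$, and subtract. The initial terms cancel, and we obtain
\[
(\bE_\bP-\bE_\bQ)\sum_ig_i(Y^i_t)
=\int_0^t\Bigl\{(\bE_\bP-\bE_\bQ)G_s(Y_s)+\sum_i\bE_\bQ\bigl[\nabla H_{t-s}g_i(Y^i_s)\cdot\beta^i_s\bigr]\Bigr\}\,\ud s .
\]
We have $|\nabla H_{t-s}g_i|\le N^{-1}(t-s)^{-1/2}$. By Lemma \ref{lem:class}, $(t-s)^{1/2}G_s/C$ therefore belongs to $\cG_N$, so the first term in the braces is at most $C(t-s)^{-1/2}\varepsilon$ in absolute value. By the first bound in \eqref{eq:beta}, the second is at most $C(t-s)^{-1/2}/N$. Taking the supremum over $t$ and $G$, we conclude that
\begin{equation}\label{eq:closed}
\varepsilon\le\frac1N+C\sqrt h\,\Bigl(\varepsilon+\frac1N\Bigr).
\end{equation}
Fix $h$ so that $6h\le c_1$ and $C\sqrt h\le1/2$. Then $\varepsilon\le3/N$.

If $\tn F\le1$, we may subtract a constant and assume $|F|\le1$. Then $y\mapsto F(\mu_y)/72$ belongs to $\cG_N$ by Lemma \ref{lem:class}. With Lemma \ref{lem:indep}, this gives $|\bE_\bP F(\mu^N_t)-F(m_t)|\le72\varepsilon+4/N$, which is the first bound in \eqref{eq:finite} for $t\le h$.

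\step{Third Step: arbitrary horizon.}
Let $t\le T$, $n=\lceil T/h\rceil$, $t_k=kt/n$ and $F_k=F\circ S_{t-t_k}$. By Proposition \ref{prop:flow} and Lemma \ref{lem:calculus}(ii), $\tn{F_k}\le C_T$. We have
\[
F(\mu^N_t)-F(m_t)=\bigl[F_1(\mu^N_{t_1})-F_1(m_{t_1})\bigr]+\sum_{k=2}^n\bigl[F_k(\mu^N_{t_k})-F_k(S_{t/n}\mu^N_{t_{k-1}})\bigr].
\]
The first two steps apply to the first bracket. They apply to the $k$th bracket after conditioning on the configuration at time $t_{k-1}$. Adding the $n$ expectations, and taking a union bound for the tails, proves \eqref{eq:finite}.
\end{proof}

\subsection{From linear stability to a uniform bound}\label{sub:long}

\begin{proposition}\label{prop:contraction}
Assume \Erg. Then some weak neighbourhood of $\nu_\infty$ is uniformly attracted. If $\cU$ is any uniformly attracted set, the Lipschitz constant of $S_t$ on $\cU$, for $\|\cdot\|$, tends to $0$ as $t\to\infty$.
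\end{proposition}

\begin{proof}
For $\mu,\mu'\in\cP$ and $q=\mu'-\mu$, identity \eqref{eq:derivative} gives
\[
B(\mu')-B(\mu)=b(\cdot,\mu')\,q+\Bigl(\int_0^1\frac{\delta b}{\delta m}(\cdot,\mu+\sigma q)(q)\,\ud\sigma\Bigr)\mu .
\]
Both $b$ and $\delta b/\delta m$ are bounded and Lipschitz in the measure, uniformly in the spatial variables. Hence
\begin{equation}\label{eq:defect}
\|B(\mu')-B(\mu)-Aq\|\le C\bigl(\|\mu-\nu_\infty\|+\|\mu'-\nu_\infty\|\bigr)\|q\| .
\end{equation}

By \Erg, there is $\tau>0$ such that $\|q_\tau\|\le\frac14\|q_0\|$ for all solutions of \eqref{eq:linear} with zero mass. Let $\mu,\mu'$ lie in the ball $\cB=\{\mu\in\cP:\|\mu-\nu_\infty\|\le r\}$, and take $q_0=\mu'-\mu$. For $s\le\tau$, Proposition \ref{prop:flow} shows that $S_s\mu$ and $S_s\mu'$ are within $C_\tau r$ of $\nu_\infty$, and within $C_\tau\|q_0\|$ of each other. Put $u(t)=\|S_t\mu'-S_t\mu-q_t\|$. By \eqref{eq:mild}, \eqref{eq:linear} and \eqref{eq:defect},
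\[
u(t)\le\int_0^t\frac{C_\tau r\|q_0\|+Cu(s)}{\sqrt{t-s}}\,\ud s,\qquad t\le\tau,
\]
so $u(\tau)\le C_\tau r\|q_0\|$. For $r$ small enough, $S_\tau$ is therefore $\frac12$-Lipschitz on $\cB$. It fixes $\nu_\infty$, so it maps $\cB$ into itself. Iterating, we see that the Lipschitz constant of $S_t$ on $\cB$ is at most $C2^{-t/\tau}$.

In particular, $S_1^{-1}(\cB)$ is uniformly attracted. It is a weak neighbourhood of $\nu_\infty$ by Proposition \ref{prop:flow}. If $\cU$ is uniformly attracted, then $S_{t_0}\cU\subset\cB$ for some $t_0$. For $t\ge t_0$, the Lipschitz constant of $S_t$ on $\cU$ is then at most $C[S_{t_0}]_12^{-(t-t_0)/\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(i)}]
By Proposition \ref{prop:contraction}, we can fix $T$ such that $\Sigma:=S_T$ satisfies $[\Sigma]_1\le1/4$. By Proposition \ref{prop:flow}, $[\Sigma]_2$ is finite. We do not need it to be small. Put
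\[
\theta=\frac1{1+4[\Sigma]_2},\qquad \tn F_\theta=[F]_1+\theta[F]_2,
\]
so that $\theta\tn F\le\tn F_\theta\le\tn F$. Lemma \ref{lem:calculus}(ii) gives
\begin{equation}\label{eq:half}
\tn{F\circ\Sigma}_\theta\le\Bigl(\frac14+\theta[\Sigma]_2\Bigr)[F]_1+\frac\theta{16}[F]_2\le\frac12\tn F_\theta .
\end{equation}
Let
\begin{equation}\label{eq:e}
e(t)=\sup\bigl\{|\bE F(\mu^N_t)-F(m_t)|:\ \tn F_\theta\le1\bigr\}.
\end{equation}
By Proposition \ref{prop:finite}, $e(t)\le C/N$ for $t\le T$. For any $t\ge0$,
\begin{equation}\label{eq:split}
\begin{split}
\bE F(\mu^N_{t+T})-F(m_{t+T})
&=\bE\bigl[F(\mu^N_{t+T})-F(S_T\mu^N_t)\bigr]\\
&\quad+\bigl[\bE F(S_T\mu^N_t)-F(S_Tm_t)\bigr].
\end{split}
\end{equation}
If $\tn F_\theta\le1$, the first term is bounded by $C/N$, by Proposition \ref{prop:finite} and the Markov property. The second is bounded by $\frac12e(t)$, by \eqref{eq:half}. Thus $e(t+T)\le\frac12e(t)+C/N$, and $\sup_{t\ge0}e(t)\le2C/N$.
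\end{proof}

\subsection{The metastable regime}\label{sub:meta}
When $\nu_\infty$ does not attract all of $\cP$, we first retract $\cP$ into a neighbourhood of $\nu_\infty$ and then apply $S_T$. The argument above applies to the composite map, up to the probability that $\mu^N_t$ has left the neighbourhood.

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(ii)}]
The first assertion is part of Proposition \ref{prop:contraction}. Let $\cU$ be uniformly attracted, and let $m_0\in\cU$.

\step{First Step: a retraction.}
As in \cite{DT}, we measure the distance to $\nu_\infty$ by a negative Sobolev norm. In terms of Fourier coefficients, let
\[
V(\mu)=\sum_{n\in\mathbb Z^d}(1+|n|^2)^{-d}\,\bigl|\hat\mu(n)-\hat\nu_\infty(n)\bigr|^2 .
\]
This is a quadratic form in $\mu-\nu_\infty$ with a continuous kernel. It is therefore weakly continuous, it has two bounded linear derivatives, and $V(\mu)\le C\|\mu-\nu_\infty\|^2$. It vanishes only at $\nu_\infty$. By compactness of $\cP$ and Proposition \ref{prop:contraction}, the set $\{V\le2a\}$ is uniformly attracted for some $a>0$. Enlarging $\cU$, we may assume that it contains this set.

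Let $\chi:\bR\to[0,1]$ be smooth, equal to $1$ on $[0,a]$ and to $0$ on $[2a,\infty)$. Define
\[
\pi(\mu)=\chi(V(\mu))\,\mu+\bigl(1-\chi(V(\mu))\bigr)\,\nu_\infty .
\]
The map $\pi$ is the identity on $\{V\le a\}$. It takes values in $\{V\le2a\}$, because $V(\pi(\mu))=\chi(V(\mu))^2V(\mu)$. Since $\chi\circ V$ has two bounded linear derivatives, Lemma \ref{lem:calculus}(i) and (iii) give $\tn\pi<\infty$. By Proposition \ref{prop:contraction}, we can fix $T\ge1$ such that $\Sigma:=S_T\circ\pi$ satisfies $[\Sigma]_1\le1/4$, and such that
\begin{equation}\label{eq:return}
V(S_t\mu)\le a/2\qquad\text{for all }t\ge T\text{ and }\mu\in\cU .
\end{equation}
Moreover, $[\Sigma]_2<\infty$ by Lemma \ref{lem:calculus}(ii).

\step{Second Step: the probability of leaving.}
Let $p(t)=\bP(V(\mu^N_t)>a)$. For $t\in[T,2T]$, we have $V(m_t)\le a/2$ by \eqref{eq:return}. The tail bound in \eqref{eq:finite}, applied to a multiple of $V$, then gives $p(t)\le Ce^{-cN}$.

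On the event $\{V(\mu^N_t)\le a\}$, we have $V(S_T\mu^N_t)\le a/2$, again by \eqref{eq:return}. The conditional form of the same tail bound gives $p(t+T)\le p(t)+Ce^{-cN}$. Therefore
\[
p(t)\le Cte^{-cN},\qquad t\ge T .
\]

\step{Third Step: iteration.}
Define $\theta$ and $e(t)$ as in the proof of (i), with the present $\Sigma$. Inequality \eqref{eq:half} still holds, and $e(t)\le C/N$ for $t\le2T$ by Proposition \ref{prop:finite}.

Let $t\ge T$ and $\tn F_\theta\le1$. By \eqref{eq:return}, $S_Tm_t=\Sigma(m_t)$. Also, $S_T\mu^N_t=\Sigma(\mu^N_t)$ outside an event of probability at most $p(t)$, and the oscillation of $F$ is at most $2$. The last bracket in \eqref{eq:split} is therefore bounded by $\frac12e(t)+2p(t)$. Hence
\[
e(t+T)\le\frac12e(t)+\frac CN+Cte^{-cN},\qquad t\ge T .
\]
Iterating this inequality gives $e(t)\le C(N^{-1}+te^{-cN})$ for all $t\ge0$.
\end{proof}

\end{document}
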